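\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Whitney sets of higher smoothness]{On Whitney's problem for functions of higher smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum $E\subset\RR^N$ is a Whitney set of class $C^k$, or $C^{k,\alpha}$, if some function of that class has zero gradient on $E$ and is not constant on $E$. Whitney asked for a geometric description of these sets. For $C^1$ the answer is known, and it depends only on the bi-Lipschitz type of $E$. We find all classes and dimensions in which the problem has such a metric answer. Let $\beta<N$ be the order of the class. If $k\le2$, or if the class is $C^3$ and $N=4$, Whitney sets are characterized by a chain condition. In every other case we construct a Whitney arc whose image under a diffeomorphism, of class $C^\gamma$ for all $\gamma<\beta-1$, is not a Whitney set. The bound $\beta-1$ is sharp. Nevertheless, in every class, the chain condition characterizes strict Whitney arcs, self-similar Whitney sets, Whitney sets of bounded turning, and the continua all of whose images under $C^1$ diffeomorphisms are Whitney sets. We give a family of arcs for which the H\"older criticality and the smooth criticality are any two numbers $3<a\le b$. We also show that a typical planar arc is a strict Whitney arc but not a monotone one, which answers a question of Ma, Wei and Wen.
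\end{abstract}

\maketitle

\section{Introduction}

The Morse--Sard Theorem implies that a $C^N$ function on $\RR^N$ is constant on each connected set of its critical points. In 1935 Whitney \cite{W2} showed that $N-1$ derivatives are not enough: a $C^{N-1}$ function can have zero gradient along an arc without being constant on it. We study the sets on which this can happen, for every degree of smoothness.

A \emph{continuum} is a compact connected set with more than one point. Throughout, $\cC$ is one of the classes $C^k$ or $C^{k,\alpha}$, where $k\ge1$ and $0<\alpha\le1$, and H\"older conditions are local. The \emph{order} of $\cC$ is $\beta=k$ or $\beta=k+\alpha$, respectively. Thus $C^3$ and $C^{2,1}$ are different classes of the same order. For non-integer $\gamma$, $C^\gamma$ is the class of order $\gamma$. A \emph{$\cC$-modulus} is a function $\om(r)=Mr^\alpha$ if $\cC=C^{k,\alpha}$, and any non-decreasing function $\om:[0,\infty)\to[0,\infty)$ with $\om(0+)=0$ if $\cC=C^k$.

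\begin{Definition}
A continuum $E\subset\RR^N$ is a \emph{$\cC$-Whitney set} if there is an $f\in\cC(\RR^N)$ such that $\nabla f=0$ on $E$ and $f|_E$ is not constant. It is a \emph{strict} $\cC$-Whitney set if $f$ can be chosen non-constant on every non-empty relatively open subset of $E$.
\end{Definition}

By the Morse--Sard Theorem and its extension to $C^{N-1,1}$ by Bates \cite{Ba}, there are no such sets when $\beta\ge N$. For smaller $\beta$ they are usually produced by the Whitney Extension Theorem (\cite{W1}, \cite[Chapter VI]{St}).

\begin{Lemma}\label{ext}
Let $E\subset\RR^N$ be compact and let $\om$ be a $\cC$-modulus. Let $P_a$, $a\in E$, be polynomials of degree at most $k$ such that
\[
|\partial^\nu(P_a-P_b)(a)|\le\om(|a-b|)\,|a-b|^{k-|\nu|}\qquad(a,b\in E,\ |\nu|\le k).
\]
Then some $f\in\cC(\RR^N)$ has Taylor polynomial $P_a$ at each $a\in E$.
\end{Lemma}

The case of constant polynomials leads to the next definition.

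\begin{Definition}
A function $h:E\to\RR$ is \emph{$\cC$-flat} if $|h(x)-h(y)|\le\om(|x-y|)|x-y|^k$ on $E$ for some $\cC$-modulus $\om$. A continuum $E$ satisfies the \emph{chain condition} for $\cC$ if there are a $\cC$-modulus $\om$ and points $x,y\in E$ such that
\begin{equation}\label{chain}
\inf\sum_{i=1}^n\om(|x_i-x_{i-1}|)\,|x_i-x_{i-1}|^k>0,
\end{equation}
where the infimum is over all finite sequences $x=x_0,\dots,x_n=y$ in $E$.
\end{Definition}

The chain condition holds if and only if $E$ carries a non-constant $\cC$-flat function. Indeed, the infimum is a flat function of $y$, and it bounds $|h(x)-h(y)|$ for each $h$ that is flat with modulus $\om$. The condition is invariant under bi-Lipschitz maps, and by Lemma~\ref{ext} it implies that $E$ is a $\cC$-Whitney set. For $C^{k,\alpha}$ it says that some two points cannot be joined by chains with arbitrarily small $\sum|x_i-x_{i-1}|^\beta$.

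The following results are known.

(a) A continuum in which any two points are joined by a rectifiable arc is not a $C^1$-Whitney set (Whyburn \cite{Wh}). Neither is the graph of a continuous real function (Choquet \cite{Ch}).

(b) An arc is a \emph{$t$-quasi-arc} if the subarc between $x$ and $y$ has diameter at most $C|x-y|^{1/t}$. Such an arc is a $C^1$-Whitney set if its Hausdorff dimension exceeds $t$ (Norton \cite{No}). So is a self-similar arc of dimension $s>1$ (Wen and Xi \cite{WX}). Ma, Wei and Wen \cite{MWW} proved that the latter is strict, and that it carries non-constant H\"older functions of every exponent less than $s$. Other constructions are in \cite{BS,Ha,YZ}.

(c) Wen and Xi \cite{WX2} characterized $C^1$-Whitney sets by means of non-expanding maps onto arcs. Aliaga, Gartland, Petitjean and Proch\'azka \cite[Theorem E]{AGPP} proved that they are exactly the continua that are not transfinitely almost-rectifiably-connected.

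Behind this work is the question asked at the end of \cite{W2} and taken up in \cite{No}.

\smallskip
\emph{Which continua are Whitney sets, and can this be read off from how far they are from being rectifiable?}
\smallskip

The results in (c) answer it for $C^1$, in terms of the bi-Lipschitz type of the set. Our main theorem determines, for every class and dimension, whether an answer of this kind exists, and gives it when it does.

\begin{Theorem}\label{main}
Let $\cC$ have order $\beta<N$.
\begin{enumerate}
\item Suppose that $k\le2$, or that $\cC=C^3$ and $N=4$. Then a continuum in $\RR^N$ is a $\cC$-Whitney set if and only if it satisfies the chain condition for $\cC$.
\item In all remaining cases, that is, if $\beta>3$ or if $\cC=C^3$ and $N\ge5$, there are an arc $\Lm\subset\RR^N$ and a diffeomorphism $\Phi$ of $\RR^N$, of class $C^\gamma$ for every $\gamma<\beta-1$, such that $\Lm$ is a $\cC$-Whitney set and $\Phi(\Lm)$ is not.
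\item If $k\ge2$, then $C^k$-Whitney sets are preserved by $C^{k-1}$ diffeomorphisms, and $C^{k,\alpha}$-Whitney sets by $C^{k-1,\alpha}$ diffeomorphisms.
\end{enumerate}
\end{Theorem}

Thus the Whitney property is either a bi-Lipschitz invariant, or it depends on the position of the set up to order $\beta-1$. In the second case it cannot be characterized by rectifiability, Hausdorff measures or quasi-arc conditions. The main new point is part (2), together with the exceptional case $(C^3,\RR^4)$. Part (1) is immediate for $k=1$ and elementary for $k=2$, and part (3) follows from the Kneser--Glaeser composition theorem.

In the range of part (2) we do not give a criterion for an arbitrary continuum in a fixed position. However, the chain condition gives a complete answer in all orders in the following situations. A continuum has \emph{bounded turning} if any two of its points $x,y$ lie in a subcontinuum of diameter at most $C|x-y|$. A \emph{self-similar set} is the attractor of finitely many contractive similitudes, with arbitrary overlaps.

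\begin{Theorem}\label{allorders}
Let $\cC$ and $N$ be arbitrary.
\begin{enumerate}
\item A continuum $E\subset\RR^N$ satisfies the chain condition for $\cC$ if and only if $\Phi(E)$ is a $\cC$-Whitney set for every $C^1$ diffeomorphism $\Phi$ of $\RR^N$.
\item An arc is a strict $\cC$-Whitney set if and only if each of its subarcs satisfies the chain condition for $\cC$.
\item A continuum that is self-similar, or has bounded turning, is a $\cC$-Whitney set if and only if it satisfies the chain condition for $\cC$.
\end{enumerate}
\end{Theorem}

There are two natural notions of criticality. The first below is the one used in \cite{MWW}, and the second is the degree of differentiability studied in \cite{No}.

\begin{Definition}
Let $E$ be a $C^1$-Whitney set. Its \emph{H\"older criticality} $\Cr(E)$ is the supremum of the $r$ for which some non-constant $h:E\to\RR$ satisfies $|h(x)-h(y)|\le M|x-y|^r$. Its \emph{smooth criticality} $\Cr^*(E)$ is the supremum of the orders of the classes $\cC$ for which $E$ is a $\cC$-Whitney set.
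\end{Definition}

By Theorem~\ref{allorders} the two numbers agree for self-similar continua and for quasi-arcs. In general they do not.

\begin{Theorem}\label{crit}
For every $C^1$-Whitney set $E$,
\[
\min(\Cr^*(E),3)\le\Cr(E)\le\Cr^*(E).
\]
If $3<a\le b$ and $N>a(b-3)/(a-3)$, there is an arc $\Lm\subset\RR^N$ with $\Cr(\Lm)=a$ and $\Cr^*(\Lm)=b$. There are also arcs with $\Cr(\Lm)=3$ and $\Cr^*(\Lm)$ arbitrarily large.
\end{Theorem}

An arc is a \emph{monotone Whitney arc} if it carries a non-constant $C^1$-flat function that is monotone along it \cite{WX2}. Xi and Wu found a Whitney arc that is not monotone, but their arc is not strict (see \cite[Section 1]{MWW}). Whether a strict example exists was left open in \cite{MWW}.

\begin{Theorem}\label{mono}
There is a planar arc that is a strict $C^1$-Whitney set and is not a monotone Whitney arc.
\end{Theorem}

In Section 2 we give conditions under which a function with zero gradient on a set is flat there. In Sections 3 and 4 we use them to prove parts (1) and (3) of Theorem~\ref{main}, and Theorem~\ref{allorders}.

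In Section 5 we construct a family of arcs with crossings at all scales. At each crossing, two pieces of the arc pass each other as skew lines at a very small distance $r$. A flat function of order $\beta$ can differ on these lines by only $O(r^\beta)$. A function with zero gradient on both lines can differ by about $r^3$, however smooth it is, because the lines can be placed at the two critical points of a cubic. A cubic with close critical points also underlies Kupka's counterexample to the Morse--Sard Theorem in Hilbert space \cite{Ku}. In Section 6 we show that a slight bend in one line destroys this gain, and we finish the proofs of Theorems~\ref{main} and \ref{crit}. The last section proves Theorem~\ref{mono}.

\section{Flat functions}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points and scales under consideration.

\begin{Lemma}\label{rolle}
Let $E$ be compact, $f\in\cC(\RR^N)$, and $\nabla f=0$ on $E$.
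\begin{enumerate}
\item If $D^if=0$ on $E$ for $1\le i\le k-1$, then $f|_E$ is $\cC$-flat.
\item If $k\ge3$ and $x,y\in E$, then $|f(x)-f(y)|\le|x-y|^3\max\|D^3f\|$, the maximum being over the segment from $x$ to $y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $y=x+rv$ with $|v|=1$, and put $g(u)=f(x+uv)$ for $0\le u\le r$.

(1) The function $g^{(k)}$ has a zero in $[0,r]$. This is clear if $k=1$, and follows from $g^{(k-1)}(0)=g^{(k-1)}(r)=0$ if $k\ge2$. Hence $|g^{(k)}|\le\om(r)$, where $\om$ is a $\cC$-modulus for $D^kf$ on the convex hull of $E$. Taylor's formula at $0$ gives $|g(r)-g(0)|\le\om(r)r^k$.

(2) Since $g'(0)=g'(r)=0$, both $g'$ and $g''$ have zeros in $[0,r]$. Integrate $g'''$ three times.
\end{proof}

For $C^k$ the next lemma is the Kneser--Glaeser theorem \cite[\S14]{AR}. We include a proof that also covers the H\"older classes.

\begin{Lemma}\label{KG}
Let $f\in\cC(\RR^N)$ and $1\le j\le k-1$. Let $\Psi$ map a neighborhood of a compact set $A\subset\RR^m$ into $\RR^N$, and be of class $C^{k-j}$ if $\cC=C^k$, or $C^{k-j,\alpha}$ if $\cC=C^{k,\alpha}$. If $D^if=0$ on $\Psi(A)$ for $1\le i\le j$, then there is a $g\in\cC(\RR^m)$ with $g=f\circ\Psi$ and $\nabla g=0$ on $A$.
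\end{Lemma}

\begin{proof}
For $a\in A$, let $T_a$ be the Taylor polynomial of $\Psi$ of degree $k-j$ at $a$, and let $P_a$ be that of $f\circ T_a$ of degree $k$. Then $P_a(a)=f(\Psi(a))$ and $\nabla P_a(a)=0$.

Let $|x-a|\le r$ with $r$ small. We have $|\Psi(x)-T_a(x)|\le\om(r)r^{k-j}$ for a $\cC$-modulus $\om$, and $|\nabla f|\lesssim r^j$ on the segment from $\Psi(x)$ to $T_a(x)$. The $k$-th derivatives of the functions $f\circ T_a$ have a common $\cC$-modulus near $a$. Hence
\[
|f(\Psi(x))-P_a(x)|\le\om_1(r)r^k
\]
with a $\cC$-modulus $\om_1$ independent of $a$. If $b\in A$ and $|a-b|=r$, it follows that $|P_a-P_b|\le2\om_1(2r)(2r)^k$ on the ball of radius $r$ about $a$. By scaling and the equivalence of norms on polynomials, $|\partial^\nu(P_a-P_b)(a)|\lesssim\om_1(2r)r^{k-|\nu|}$. The $P_a$ have bounded coefficients, so after enlarging the modulus this holds for all $a,b\in A$. Apply Lemma~\ref{ext}.
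\end{proof}

\begin{Lemma}\label{reduce}
Let $E$ be compact, $f\in\cC(\RR^N)$ and $1\le j\le k-1$. Suppose that $D^if=0$ on $E$ for $1\le i\le j$, and that $D^{j+1}f(x)\ne0$ at a point $x\in E$. Then $x$ has a relatively open neighborhood $W$ in $E$ whose closure lies in a $C^{k-j}$ hypersurface. Moreover, there are a compact set $A\subset\RR^{N-1}$, a bi-Lipschitz map $\Psi$ of $A$ onto $\overline W$, and a $g\in\cC(\RR^{N-1})$, such that $g=f\circ\Psi$ and $\nabla g=0$ on $A$.
\end{Lemma}

\begin{proof}
Some partial derivative of $f$ of order $j$ has non-zero gradient at $x$. It vanishes on $E$. By the implicit function theorem its zero set near $x$ is a graph of class $C^{k-j}$, or $C^{k-j,\alpha}$, respectively. Apply Lemma~\ref{KG} to the parametrization of this graph.
\end{proof}

We call a compact set \emph{$C^j$-spread} if none of its non-empty relatively open subsets lies in a $C^j$ hypersurface. The next lemma is in the spirit of the theory of sets preserving Markov's inequality \cite{JW}.

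\begin{Lemma}\label{spread}
Let $E$ be compact, $f\in\cC(\RR^N)$, and $\nabla f=0$ on $E$.
\begin{enumerate}
\item If $E$ is $C^2$-spread, then $f|_E$ is $\cC$-flat.
\item If $E$ is self-similar and its affine hull is $\RR^N$, then $D^if=0$ on $E$ for $1\le i\le k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Induction on $j\le k-2$ in Lemma~\ref{reduce} gives $D^if=0$ on $E$ for $1\le i\le k-1$. Apply Lemma~\ref{rolle}(1).

(2) By the same induction, now for $j\le k-1$, it suffices to show that $E$ is $C^1$-spread. Suppose that a neighborhood of $x$ in $E$ lies in a $C^1$ hypersurface. It contains similar copies of $E$ through $x$ with diameters $r\to0$, and these lie within $o(r)$ of the tangent hyperplane at $x$. This is impossible, since $E$ has positive width in every direction.
\end{proof}

\section{Proof of Theorem \ref{main}, parts (1) and (3)}

Part (3) follows from Lemma~\ref{KG} with $j=1$, $\Psi=\Phi^{-1}$ and $A=\Phi(E)$. In part (1) we only need to prove that the chain condition is necessary. Let $f\in\cC(\RR^N)$ be non-constant on the continuum $E$, with $\nabla f=0$ on $E$.

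\smallskip
Case 1. $k\le2$. The hypothesis of Lemma~\ref{rolle}(1) holds, so $f|_E$ is flat.

\smallskip
Case 2. $\cC=C^3$ and $N=4$. Set
\[
E_1=\{x\in E:D^2f(x)=0\},\qquad Z=(E\setminus E_1)\cup\{x\in E_1:D^3f(x)\ne0\}.
\]
Apply Lemma~\ref{reduce} to $E$ with $j=1$, and to $E_1$ with $j=2$. It shows that $f(Z)$ is covered by the critical values of countably many $C^3$ functions on $\RR^3$. By the Morse--Sard Theorem, $f(Z)$ has measure zero. Since $f(E)$ is a non-degenerate interval, there is a compact set $T\subset f(E)\setminus f(Z)$ of positive Lebesgue measure. For $x\in E$, let $h(x)$ be the measure of $T\cap(-\infty,f(x)]$. Then $h$ is not constant, and $|h(x)-h(y)|\le|f(x)-f(y)|$.

Suppose that $h$ is not $C^3$-flat. Then there are $c>0$ and points $x_i\ne y_i$ of $E$, converging to a common limit $z$, with $|h(x_i)-h(y_i)|\ge c|x_i-y_i|^3$. We have $f(z)\in T$, since otherwise $h$ would be constant near $z$. Hence $z\notin Z$, and $D^3f(z)=0$. Lemma~\ref{rolle}(2) now gives $|f(x_i)-f(y_i)|=o(|x_i-y_i|^3)$, a contradiction. \qed

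\begin{remark*}
For $C^k$ the modulus can be eliminated from the chain condition. Let $d_k(x,y)$ be the infimum of $\sum|x_i-x_{i-1}|^k$ over chains in $E$ from $x$ to $y$. A chain whose sum is less than $\eta$ has steps shorter than $\eta^{1/k}$, and $d_k(x,y)\le|x-y|^k$. Therefore $h$ is $C^k$-flat if and only if $|h(x)-h(y)|=o(d_k(x,y))$ uniformly. By \cite[Theorem E]{AGPP}, the chain condition for $C^k$ thus says that the metric quotient of $(E,d_k)$ is not transfinitely almost-rectifiably-connected.
\end{remark*}

\section{Proof of Theorem \ref{allorders}}

We begin with four lemmas.

\begin{Lemma}\label{generic}
For each continuum $E\subset\RR^N$ there is a $C^1$ diffeomorphism $\Phi$ of $\RR^N$ such that $\Phi(E)$ is $C^2$-spread.
\end{Lemma}

\begin{proof}
Let $X$ be the set of $C^1$ maps $\Phi$ with $\sup|\Phi(x)-x|+\sup\|D\Phi-I\|<1/2$. In the uniform $C^1$ metric it is a Baire space, and it consists of diffeomorphisms. Let $O$ be an open ball with rational center and radius that meets $E$, and let $j\ge1$. Denote by $G(O,j)$ the set of $\Phi\in X$ for which there are $0<r<1/j$ and $x_0,\dots,x_N\in E\cap O$ with $|x_i-x_0|\le r$ and
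\begin{equation}\label{det}
\big|\det\big(\Phi(x_1)-\Phi(x_0),\dots,\Phi(x_N)-\Phi(x_0)\big)\big|>r^{N+1/2}.
\end{equation}
This set is open. To see that it is dense, fix $\Phi\in X$, $x_0\in E\cap O$ and a small $\eta>0$. For small $r$, connectedness gives points $x_i\in E\cap O$ with $|x_i-x_0|=ir/N$. Put $y_0=\Phi(x_0)$. Choose $y_1,\dots,y_N$ in turn so that $|y_i-\Phi(x_i)|=\eta r$ and $y_i$ is at distance at least $\eta r$ from the affine hull of its predecessors. The $x_i$ are $r/N$-separated, so adding bump functions of $C^1$ norm $O(\eta)$ to $\Phi$ gives a map sending each $x_i$ to $y_i$. Its determinant is at least $(\eta r)^N$ in absolute value, which exceeds $r^{N+1/2}$ for small $r$.

Take $\Phi$ in all the sets $G(O,j)$. If $\Phi(E)$ were not $C^2$-spread, some $\Phi(E\cap O)$ would lie in the graph, over a ball, of a function with bounded second derivatives. The determinant in \eqref{det} would then be $O(r^{N+1})$, a contradiction.
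\end{proof}

The next lemma is a topological form of Morse's decomposition of critical sets \cite{Mo}.

\begin{Lemma}\label{local}
If $f\in\cC(\RR^N)$ and $\nabla f=0$ on a non-empty compact set $E$, then $f$ is $\cC$-flat on some non-empty relatively open subset of $E$.
\end{Lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If $D^if=0$ on $E$ for $1\le i\le k-1$, apply Lemma~\ref{rolle}(1). Otherwise Lemma~\ref{reduce} applies for some $j$ and $x$. By the inductive hypothesis, $g$ is flat on a non-empty relatively open subset of $A$. So $f$ is flat on a non-empty relatively open subset of $\overline W$. Its intersection with $W$ is non-empty and open in $E$.
\end{proof}

\begin{Lemma}\label{trunc}
If a subarc $J$ of an arc $\Lm$ carries a non-constant $\cC$-flat function, then $\Lm$ carries a $\cC$-flat function that is not constant on $J$.
\end{Lemma}

\begin{proof}
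Shrinking $J$, we may assume that the given function $h$ satisfies $h(a)<u<v<h(b)$, where $a,b$ are the end points of $J$. Take $\min(\max(h,u),v)$ on $J$, and extend it by $u$ beyond $a$ and by $v$ beyond $b$. The result is constant near $a$, near $b$, and near each point outside $J$. Near the other points $\Lm$ coincides with $J$. So the function is flat near every point, hence flat by compactness.
\end{proof}

We shall use Yomdin's theorem on near-critical values (\cite{Y}; see also \cite{YC}). It states that if $P$ is a polynomial of degree at most $k$, $B\subset\RR^N$ is a ball of radius $r$, and $\eta>0$, then $P(\{z\in B:|\nabla P(z)|\le\eta\})$ is covered by at most $c(N,k)$ intervals of length $\eta r$.

\begin{Lemma}\label{yom}
Let $f\in\cC(\RR^N)$ have zero gradient on a compact set $E$. There is a $\cC$-modulus $\om$ such that $\osc_Ff\lesssim\om(r)r^k$ for every continuum $F\subset E$ of diameter $r$.
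\end{Lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $f$ of degree $k$ at a point of $F$. On $F$ we have $|f-P|\le\om(r)r^k$ and $|\nabla P|\le\om(r)r^{k-1}$ for a suitable modulus. The set $P(F)$ is an interval, and by Yomdin's theorem its length is at most $c(N,k)\om(r)r^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allorders}]
(1) The chain condition passes to $\Phi(E)$ and implies the Whitney property. Conversely, take $\Phi$ from Lemma~\ref{generic}. If $\Phi(E)$ is a $\cC$-Whitney set, it satisfies the chain condition by Lemma~\ref{spread}(1), and so does $E$.

(2) Let $f$ show that $\Lm$ is strict, and let $J$ be a subarc. By Lemma~\ref{local}, $f$ is flat on some subarc of $J$, and by strictness it is not constant there. By Lemma~\ref{trunc}, $J$ satisfies the chain condition.

Conversely, suppose that all subarcs satisfy it. The $\cC$-flat functions on $\Lm$ form a Banach space under the norm $\sup|h|+\sup|h(x)-h(y)|/|x-y|^\beta$. Choose countably many subarcs $J_i$ so that every non-empty relatively open set contains one of them. By Lemma~\ref{trunc}, the functions constant on $J_i$ form a proper closed subspace. By Baire's theorem some flat function is constant on no $J_i$. Extend it by Lemma~\ref{ext}.

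(3) Let $f\in\cC(\RR^N)$ have zero gradient on $E$. If $E$ has bounded turning, then $f|_E$ is flat by Lemma~\ref{yom}. If $E$ is self-similar, its similitudes preserve its affine hull. Restrict $f$ to that hull, and apply Lemmas~\ref{spread}(2) and \ref{rolle}(1).
\end{proof}

\section{A family of arcs with narrow crossings}

We start from Whitney's pattern of cubes joined by paths (\cite{W2}; see also \cite{YZ}). The new feature is that in each cube the first and last paths almost cross.

Fix $N\ge4$ and parameters of one of the following types:
\begin{align*}
\text{Type I:}&\quad m=N,&&3<s<m,\quad t\ge1,&&\kappa=1;\\
\text{Type II:}&\quad m=N-1,&&3<s<m,\quad t=s/3,&&\kappa=0.
\end{align*}
We write $x=(x',x_N)$ and regard $\RR^m$ as the span of $e_1,\dots,e_m$. Let $Q=[-4,4]^N$, $p=-4e_1$ and $q=4e_1$, and let $B$ be the closed unit ball.

For a large integer $n$, put $\ell=n^m$ and $\rho=\ell^{-1/s}$. Since $s<m$, we may assume that $8\rho<1/n$. Let $c_1,\dots,c_\ell$ be the points of $\RR^m$ with coordinates in $\{2,2+1/n,\dots,3-1/n\}$, and let $S_i(x)=\rho x+c_i$. The cubes $S_i(Q)$ are disjoint, lie in the interior of $Q$, and miss $B$. The attractor $K$ of the $S_i$ has affine hull $\RR^m$. For a word $w=i_1\dots i_j$ we write $|w|=j$ and $S_w=S_{i_1}\cdots S_{i_j}$.

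Choose simple polygonal arcs $\Gm_0,\dots,\Gm_\ell$ in $Q\cap\RR^m$ with the following properties. This is possible because $m\ge3$.
\begin{enumerate}
\item[(i)] $\Gm_0$ joins $p$ to $S_1(p)$, $\Gm_i$ joins $S_i(q)$ to $S_{i+1}(p)$ for $0<i<\ell$, and $\Gm_\ell$ joins $S_\ell(q)$ to $q$. They meet $\partial Q$ and the cubes $S_i(Q)$ only at their end points.
\item[(ii)] $\Gm_0\cap B$ and $\Gm_\ell\cap B$ are the diameters of $B$ along $e_1$ and $e_2$, respectively. The other arcs miss $B$.
\item[(iii)] The arcs are disjoint, except that $\Gm_0\cap\Gm_\ell=\{0\}$.
\end{enumerate}

We now pull the crossing apart. Let $\psi=\psi(x')$ be smooth, with $0\le\psi\le1$, $\psi=1$ for $|x'|\le1/4$, and $\psi=0$ for $|x'|\ge1/2$. For $0<\eps\le1/4$, move each $x\in\Gm_0\cap B$ to $x-\eps\psi(x')e_N$, and each $x\in\Gm_\ell\cap B$ to $x+\eps\psi(x')e_N$. Leave all other points fixed. The resulting arcs $\Gm_0^\eps,\dots,\Gm_\ell^\eps$ are rectifiable, and their mutual distances are $\gtrsim\eps$. For $|w|=j\ge0$ set
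\[
\eps_j=\tfrac14\rho^{j(t-1)},\qquad \Gm_{w,i}=S_w(\Gm_i^{\eps_j}),\qquad P_w^\pm=S_w(\pm\eps_je_N),
\]
and define
\[
\Lm=K\cup\bigcup_{w}\bigcup_{i=0}^\ell\Gm_{w,i}.
\]
The set $\Lm_w=\Lm\cap S_w(Q)$ consists of $\Gm_{w,0},\Lm_{w1},\Gm_{w,1},\dots,\Lm_{w\ell},\Gm_{w,\ell}$. Consecutive pieces share one point, the others are disjoint, and the diameter of $\Lm_w$ tends to $0$ as $|w|\to\infty$. As in Whitney's example, $\Lm$ is therefore an arc from $p$ to $q$, and the union of the $\Gm_{w,i}$ is dense in it. Note that
\begin{equation}\label{gap}
P_w^-\in\Gm_{w,0},\qquad P_w^+\in\Gm_{w,\ell},\qquad|P_w^+-P_w^-|=\tfrac12\rho^{jt},\qquad\ell^{-j}=\rho^{js}.
\end{equation}

\begin{Lemma}\label{sum}
Let $h:\Lm\to\RR$ be continuous and constant on each $\Gm_{w,i}$. If
\[
\max_{|w|=j}|h(P_w^+)-h(P_w^-)|=o(\rho^{js})\qquad(j\to\infty),
\]
then $h$ is constant.
\end{Lemma}

\begin{proof}
Put $\Delta_w=h(S_w(q))-h(S_w(p))=h(P_w^+)-h(P_w^-)$. Then $\Delta_w=\sum_{i=1}^\ell\Delta_{wi}$. Hence $\Delta_w$ is a sum of $\ell^j$ terms that are uniformly $o(\ell^{-j})$, and so $\Delta_w=0$. It follows that $h$ has the same value on all the $\Gm_{w,i}$.
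\end{proof}

\begin{Proposition}\label{function}
There is a function $f$ on $\RR^N$ with $\nabla f=0$ on $\Lm$, $f(p)=0$ and $f(q)=1$, which belongs to every class of order
\[
\beta<s-3(t-1)\ \text{ for Type I},\qquad\beta<s-(t-1)=\tfrac23s+1\ \text{ for Type II},
\]
provided that this bound exceeds $1$. It is constant on each $\Gm_{w,i}$, and $\osc_{\Lm_w}f=\ell^{-|w|}$.
\end{Proposition}

\begin{proof}
Let $\theta$ be a smooth function on $\RR^N$ with $\theta=0$ for $x_1\le-3$ and $\theta=1$ for $x_1\ge3$. Let $\sigma=\sigma(x')$ be smooth, equal to $-1$ near the part of the $x_1$-axis where $|x'|\ge1/8$, and equal to $1$ near the part of the $x_2$-axis where $|x'|\ge1/8$. Choose a smooth function $U$ on $\RR^N$ such that
\[
U=\begin{cases}
\theta&\text{near }\RR^N\setminus\operatorname{int}Q,\\
(i-1+\theta\circ S_i^{-1})/\ell&\text{near }S_i(Q),\ 1\le i\le\ell,\\
i/\ell&\text{near }\Gm_i\setminus\operatorname{int}B,\ 0\le i\le\ell,\\
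(1+\sigma)/2&\text{near }B.
\end{cases}
\]
Two of these closed sets meet in at most finitely many points, and near such points the formulas agree. So $U$ exists. Let $\chi$ be smooth, supported in the interior of $B$, and equal to $1$ for $|x|\le3/4$. Put
\[
V_\eps(x)=\chi(x)\Big(\frac{3\psi^2x_N}{4\eps}-\frac{\psi^3\sigma}2-\frac{\kappa x_N^3}{4\eps^3}\Big),
\]
\begin{equation}\label{series}
f(x)=\theta(x)-16(1-\kappa)x_N^3+\sum_{j=0}^\infty\ \sum_{|w|=j}\ell^{-j}\,(U-\theta+V_{\eps_j})(S_w^{-1}x).
\end{equation}

\smallskip
Step 1. Smoothness. The functions $U-\theta+V_\eps$ are supported in a fixed compact subset of the interior of $Q$. So the terms with $|w|=j$ have disjoint supports. For each $i$, the derivatives of order $i$ of their sum are $O(\rho^{j(s-i)}M_j)$, where $M_j=\eps_j^{-1}+\kappa\eps_j^{-3}$. By interpolation, the norm of this sum in a class of order $\beta$ is $O(\rho^{j(s-\beta)}M_j)$. These bounds are summable for the stated values of $\beta$.

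\smallskip
Step 2. The local form of $f$. Define $C_\emptyset=0$ and $C_{wi}=C_w+(i-1)\ell^{-|w|-1}$. By induction on $j=|w|$, using the second line in the definition of $U$, the sum of $\theta$ and the terms of levels less than $j$ equals $C_w+\ell^{-j}\theta\circ S_w^{-1}$ near $S_w(Q)$. The terms of levels greater than $j$ vanish near $\Gm_{w,i}$. For Type II, the last coordinate of $S_w(z)$ is $\rho^jz_N$, and $16\rho^{3j}=\ell^{-j}/(4\eps_j^3)$ because $t=s/3$. For both types we therefore have, with $\eps=\eps_j$ and $z$ near $\Gm_i^\eps$,
\[
f(S_wz)=C_w+\ell^{-j}F(z),\qquad F(z)=U(z)+V_\eps(z)-(1-\kappa)\frac{z_N^3}{4\eps^3}.
\]

\smallskip
Step 3. We claim that $F=i/\ell$ and $\nabla F=0$ at each $z\in\Gm_i^\eps$.

Case 1. $z\in B$ and $|z'|\le1/2$. Then $i=0$ or $i=\ell$, and $\chi=1$ near $z$. With $y=z_N/\eps$,
\[
F=\frac12+\frac{(1-\psi^3)\sigma}2+\frac{3\psi^2y-y^3}4.
\]
If $|z'|<1/4$, then $\psi=1$ nearby and $F=\frac12+\frac14(3y-y^3)$. This has critical value $0$ at $y=-1$ and critical value $1$ at $y=1$, as required. If $|z'|\ge1/4$, then $\sigma$ is constant nearby, equal to $-1$ for $i=0$ and to $1$ for $i=\ell$. In that case
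\[
F=\frac{1+\sigma}2-\frac{(y-\sigma\psi)^2(y+2\sigma\psi)}4,
\]
and the claim holds because $y=\sigma\psi$ on the arc.

Case 2. All other points. Near $z$ we have $U=i/\ell$ and $\chi\psi=0$, so that
\[
F=\frac i\ell-(\kappa\chi+1-\kappa)\frac{z_N^3}{4\eps^3}.
\]
If $z\in B$, or if the arc is of Type II, then $z_N=0$. Otherwise $\kappa=1$ and $\chi=0$ near $z$. The claim follows.

Thus $f=C_w+i\ell^{-|w|-1}$ and $\nabla f=0$ on $\Gm_{w,i}$. These arcs are dense in $\Lm$, and the proposition follows by continuity.
\end{proof}

\section{Bending the crossings, and criticality}

\begin{proof}[Proof of Theorem \ref{main}, part (2)]
If $\beta>3$, put $\mu=\min(\beta,4)$, and take an arc $\Lm$ of Type I with
\begin{equation}\label{choice}
\beta<s<N,\qquad\frac{s-\beta}{\mu}<t-1<\frac{s-\beta}3.
\end{equation}
If $\cC=C^3$ and $N\ge5$, take an arc of Type II with any $s\in(3,N-1)$. In both cases $\Lm$ is a $\cC$-Whitney set by Proposition~\ref{function}.

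Let $\varphi(u)=u^{\beta-1}\log(1/u)$ for $u>0$, and $\varphi(u)=0$ for $u\le0$. Let $\zeta$ be smooth, equal to $1$ near $0$, and supported in $\{|z|<1/2\}$. Then $G(z)=\varphi(z_2)\zeta(z)$ belongs to $C^\gamma$ for every $\gamma<\beta-1$. Put $r_w=\rho^{|w|}\eps_{|w|}$ and
\[
\Phi(x)=x+\sum_w\eta_w\,G\Big(\frac{x-P_w^+}{r_w}\Big)e_N.
\]
Choose the numbers $\eta_w>0$ so small that the series converges in every $C^\gamma$ with $\gamma<\beta-1$, and that $\|D\Phi-I\|<1/2$. Then $\Phi$ is a diffeomorphism of the required class. The term indexed by $w$ is supported in $S_w(B)$ and vanishes at $P_w^\pm$. The balls $S_w(B)$ are disjoint and miss $K$. Hence $\Phi$ fixes $K$ and all the points $P_w^\pm$.

Let $f\in\cC(\RR^N)$ have zero gradient on $\Phi(\Lm)$. It is constant on each of the rectifiable arcs $\Phi(\Gm_{w,i})$. By Lemma~\ref{sum}, applied to $f\circ\Phi$, it suffices to prove that
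\begin{equation}\label{goal}
|f(P_w^+)-f(P_w^-)|=o(\rho^{js}),\qquad j=|w|\to\infty.
\end{equation}

We first show that $\partial_N^2f(P)=0$ at $P=P_w^+$. For small $|u|$, the arc $\Phi(\Gm_{w,\ell})$ contains the point $P+ue_2+\lambda(u)e_N$, where $\lambda(u)=\eta_w\varphi(u/r_w)$. So the function $a(u)=\partial_Nf(P+ue_2)$ vanishes for small $u\le0$. It has one derivative less than $f$, and therefore $a(u)=O(u^{\beta-1})=o(\lambda(u))$ as $u\to0^+$. On the other hand,
\[
0=\partial_Nf\big(P+ue_2+\lambda(u)e_N\big)=a(u)+\big(\partial_N^2f(P)+o(1)\big)\lambda(u).
\]
Dividing by $\lambda(u)$ gives $\partial_N^2f(P)=0$.

Now let $r=|P_w^+-P_w^-|$ and $g(u)=f(P_w^-+ue_N)$ for $0\le u\le r$. We have $g'(0)=g'(r)=g''(r)=0$. By Rolle's theorem $g''$ has two zeros, so $g'''$ has one. Hence
\begin{equation}\label{osc}
|f(P_w^+)-f(P_w^-)|\le r^3\osc_{[0,r]}g'''.
\end{equation}

Case 1. $\cC=C^3$. Here $r^3=\rho^{js}/8$ by \eqref{gap}, and \eqref{goal} follows from the uniform continuity of $D^3f$ on $Q$.

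Case 2. $3<\beta\le4$. The right side of \eqref{osc} is $O(r^\beta)=O(\rho^{jt\beta})$, and $t\beta>s$ by \eqref{choice}.

Case 3. $\beta>4$. By Lemma~\ref{spread}(2), $D^if=0$ on $K$ for $1\le i\le k$. Hence $\|D^4f\|\lesssim\rho^{j(\beta-4)}$ on $S_w(Q)$. The right side of \eqref{osc} is $O(\rho^{j(4t+\beta-4)})$, and $4t+\beta-4>s$ by \eqref{choice}.

Thus \eqref{goal} holds, and $\Phi(\Lm)$ is not a $\cC$-Whitney set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Lemma~\ref{ext} gives $\Cr(E)\le\Cr^*(E)$. A function in a class of order $\beta>1$ belongs to the class $C^{k,\alpha}$ with $k\le2$ and $k+\alpha=\min(\beta,3)$. So Lemma~\ref{rolle}(1) gives $\Cr(E)\ge\min(\Cr^*(E),3)$.

A function on $\Lm$ with H\"older exponent greater than $1$ is constant on each $\Gm_{w,i}$. By \eqref{gap} and Lemma~\ref{sum}, every arc of Section 5 with $s/t>1$ therefore has $\Cr(\Lm)\le s/t$. For Type II this gives $\Cr(\Lm)\le3$, while $\Cr^*(\Lm)\ge\frac23s+1>3$. Thus $\Cr(\Lm)=3$, and $\Cr^*(\Lm)$ is as large as we wish if $N$ and $s$ are large.

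Given $3<a\le b$, take the arc of Type I with
\[
t=\frac{b-3}{a-3},\qquad s=at,\qquad\text{so that}\quad s-3(t-1)=b.
\]
Then $\Cr(\Lm)\le a$, and $\Cr^*(\Lm)\ge b$ by Proposition~\ref{function}. Suppose that $g$ belongs to a class of order $\beta>b$ and $\nabla g=0$ on $\Lm$. By Lemma~\ref{spread}(2), $\|D^3g\|\lesssim\rho^{j(\beta-3)}$ on $S_w(Q)$, where $j=|w|$. Lemma~\ref{rolle}(2) gives
\[
|g(P_w^+)-g(P_w^-)|\lesssim\rho^{j(3t+\beta-3)}=o(\rho^{js}).
\]
So $g$ is constant on $\Lm$ by Lemma~\ref{sum}, and $\Cr^*(\Lm)=b$.

It remains to show that the function $f$ of Proposition~\ref{function} has H\"older exponent $s/t$ on $\Lm$. Let $x,y\in\Lm$ with $f(x)\ne f(y)$. Let $w$ be the longest word with $x,y\in S_w(Q)$, and let $j=|w|$. Then $|f(x)-f(y)|\le\rho^{js}$. We claim that the points $S_w^{-1}x$ and $S_w^{-1}y$ are at distance $\gtrsim\eps_j$.

This is clear if they lie in two different cubes $S_i(Q)$, or on two different arcs $\Gm_i^{\eps_j}$. Otherwise one lies on some $\Gm_i^{\eps_j}\subset\Gm_i\cup B$, and the other in some $S_{i'}(Q)$. Fix a compact set $Q'\subset\operatorname{int}Q$ containing $B$, the cubes $S_1(Q),\dots,S_\ell(Q)$, and $\Gm_1,\dots,\Gm_{\ell-1}$. The second point lies in $S_{i'}(Q')$, or else on $S_{i'}(\Gm_0)$ or $S_{i'}(\Gm_\ell)$ outside $S_{i'}(Q')$. In the latter case this arc cannot be one that continues $\Gm_i$, because $f(x)\ne f(y)$. So the second point lies in one of finitely many fixed compact sets disjoint from $\Gm_i\cup B$, and the claim follows.

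Hence $|x-y|\gtrsim\rho^{jt}$, so that $|f(x)-f(y)|\lesssim|x-y|^{s/t}$. Therefore $\Cr(\Lm)=a$.
\end{proof}

\section{Strict Whitney arcs that are not monotone}

A set in the plane is \emph{purely unrectifiable} if it meets every rectifiable curve in a set of zero length. We use \cite[Theorem A]{AGPP}, which implies that the $C^1$-flat functions on a purely unrectifiable compact set separate its points.

Let $X$ be the space of injective continuous maps $g:[0,1]\to\RR^2$ with the uniform metric. It is a $G_\delta$ subset of $C([0,1],\RR^2)$, hence a Baire space, and the piecewise linear maps are dense in it. Theorem~\ref{mono} is contained in the following statement.

\begin{Proposition}
For all $g$ in a dense $G_\delta$ subset of $X$, the arc $g([0,1])$ is a strict $C^1$-Whitney set, and every Lipschitz function that is monotone along it is constant.
\end{Proposition}

\begin{proof}
Let $A_j$ be the set of $g\in X$ for which $[0,1]$ is covered by finitely many intervals $[a_i,b_i]$ with $\sum|g(a_i)-g(b_i)|<1/j$. It is open. To see that it is dense, divide a polygonal arc into short segments. In coordinates in which one of them runs from $(0,0)$ to $(1,0)$, replace it by the simple path through
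\[
(0,0),\quad(1-\eta,\eta^2),\quad(\eta,-\eta^2),\quad(1,0).
\]
For small $\eta$ the new paths form an arc. Each path is covered by the subarc from its first to its third vertex and the subarc from its second to its fourth vertex. The end points of each of these subarcs are $O(\eta)$ apart. So the new arc is in $A_j$ when $\eta$ is small.

Let $L_j(g)$ be the supremum of the Hausdorff content $\mathcal H^1_\infty(\Gm\cap g([0,1]))$ over all curves $\Gm$ of length at most $j$. This function is upper semicontinuous. Indeed, let $g_i\to g$, and let $\Gm_i$ be such curves meeting $g_i([0,1])$. A subsequence converges to a curve $\Gm$ of length at most $j$, and every open set containing $\Gm\cap g([0,1])$ eventually contains $\Gm_i\cap g_i([0,1])$. Thus $B_j=\{g:L_j(g)<1/j\}$ is open. It is dense, because replacing each side of a polygonal arc by a thin Koch curve gives a nearby purely unrectifiable arc.

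Let $g$ belong to all $A_j$ and all $B_j$, and put $\Lm=g([0,1])$. Then $\Lm$ is purely unrectifiable. By the result quoted above, each subarc carries a non-constant $C^1$-flat function, so $\Lm$ is strict by Theorem~\ref{allorders}(2). If $h$ is monotone along $\Lm$ and $M$-Lipschitz, then
\[
|h(g(1))-h(g(0))|\le\sum_i|h(g(b_i))-h(g(a_i))|\le M/j
\]
for every $j$. Hence $h$ is constant.
\end{proof}

\end{document}
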